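\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\CT}{CT}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}

\title{Counting $3$-noncrossing partitions by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousquet-M\'elou and Xin found a three-term recurrence relation and the
exact asymptotic behaviour of the number of set partitions with no
$3$-crossing. We give a short proof of their result that can be checked
entirely by hand. Starting from the lattice walks of Chen et al., we
write these numbers as the moments of one Laurent polynomial with respect
to a non-negative weight. The recurrence follows by integration by parts,
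and the asymptotics from a Gaussian integral. No computer algebra or
representation theory is used. The same identities count partitions with
no enhanced $3$-crossing.
\end{abstract}

\maketitle

\section{Introduction}

Given a partition of $[n]=\{1,\dots,n\}$, draw an arc $(i,j)$ whenever
$j$ is the successor of $i$ in its block. Three arcs $(i_1,j_1)$,
$(i_2,j_2)$, $(i_3,j_3)$ form a \emph{$3$-crossing} if
$$
i_1<i_2<i_3<j_1<j_2<j_3,
$$
and an \emph{enhanced $3$-crossing} if the same holds with $i_3\le j_1$
in place of $i_3<j_1$. Let $C_3(n)$ count the partitions of $[n]$ with no
$3$-crossing, and $E_3(n)$ those with no enhanced $3$-crossing. Our aim
is a simple proof of the main theorem of Bousquet-M\'elou and
Xin~\cite{BMX}, which reads as follows.

\begin{Proposition}\label{main}
We have $C_3(0)=C_3(1)=1$ and, for all $n\ge0$,
\begin{equation}\label{recC}
9n(n+3)C_3(n)-2(5n^2+32n+42)C_3(n+1)+(n+6)(n+7)C_3(n+2)=0.
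\end{equation}
In terms of the series $\C(t)=\sum_{n\ge0}C_3(n)t^n$, this means that
\begin{equation}\label{odeC}
t^2(1-9t)(1-t)\,\C''+2t(5-27t+18t^2)\,\C'+10(2-3t)\,\C=20.
\end{equation}
Moreover,
$$
C_3(n)\sim\frac{3^9\cdot5}{2^5}\,\frac{\sqrt3}{\pi}\,\frac{9^n}{n^7}
\qquad(n\to\infty).
$$
\end{Proposition}

Their second result will come at almost no extra cost.

\begin{Proposition}\label{main-enh}
We have $E_3(0)=E_3(1)=1$ and, for all $n\ge0$,
\begin{equation}\label{recE}
8(n+1)(n+3)E_3(n)+(7n^2+53n+88)E_3(n+1)-(n+7)(n+8)E_3(n+2)=0.
\end{equation}
In terms of the series $\E(t)=\sum_{n\ge0}E_3(n)t^n$, this means that
\begin{equation}\label{odeE}
t^2(1+t)(1-8t)\,\E''+2t(6-23t-20t^2)\,\E'+6(5-7t-4t^2)\,\E=30.
\end{equation}
Moreover,
$$
E_3(n)\sim\frac{2^{16}\cdot5}{3^3}\,\frac{\sqrt3}{\pi}\,\frac{8^n}{n^7}
\qquad(n\to\infty).
$$
\end{Proposition}

The proof in~\cite{BMX} solves a functional equation by the kernel
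method, and then writes $C_3(n)$ as a signed combination of six binomial
sums by Lagrange inversion. Zeilberger's algorithm produces a recurrence
of which~\eqref{recC} is a right factor. For the asymptotics, each sum is
expanded by computer to six terms, because the first five cancel.

A second proof can be assembled from later work on the exceptional Lie
group $G_2$. Let $T(n)$ be the dimension of the space of invariants in
the $n$th tensor power of its $7$-dimensional representation. Using
crystals, Bostan, Tirrell, Westbury and Zhang~\cite{BTWZ} showed that
$E_3(n)$ is the binomial transform of $T(n)$. In turn, $C_3(n+1)$ is the
binomial transform of $E_3(n)$~\cite{Lin,GT}. A recurrence for $T(n)$,
conjectured by Mihailovs, is proved in~\cite{BTWZ} with computer algebra.
It had also been obtained by Uhlmann, Meinel and Wipf~\cite{UMW}, who
integrate by parts on the group $G_2$, with Casimir eigenvalues and
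tensor product decompositions as input. Finally, the asymptotic behaviour
of such dimensions is known from saddle point methods~\cite{TZ,Scherer}.

The papers~\cite{BTWZ} and~\cite{UMW} are the closest to ours. The link
with $G_2$ explains our constant term formula, and the idea of getting
recurrences for such moments by integration by parts is in~\cite{UMW}.
What we add is a direct and elementary argument, in which the group, its
crystals and tensor products, and the binomial transforms all disappear.
They are replaced by a $3\times3$ determinant and a single derivation of
a ring of Laurent polynomials. Section~\ref{sec-final} gives the precise
correspondence.

\medskip
Like~\cite{BMX}, we start from the encoding of partitions by walks due to
Chen, Deng, Du, Stanley and Yan. It is the only result that we quote. Let
$e_1=(1,0)$, $e_2=(0,1)$, and
$$
W=\{(a,b)\in\ZZ^2: a>b>0\},\qquad \rho=(2,1),\qquad S=\{0,e_1,e_2\}.
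$$
A \emph{walk} is a sequence of points of $W$, and its \emph{steps} are
the differences of consecutive points. It is \emph{vacillating} if its
steps lie alternately in $-S$ and in $S$, beginning with $-S$. It is
\emph{hesitating} if its steps, read two at a time, form pairs of the
types $(0,e_i)$, $(-e_j,0)$ or $(e_i,-e_j)$.

\begin{Theorem}[{Chen et al.~\cite{CDDSY}}]\label{chen}
Among the walks of $2n$ steps from $\rho$ to $\rho$, exactly $C_3(n)$ are
vacillating and exactly $E_3(n)$ are hesitating.
\end{Theorem}

\noindent
In~\cite{CDDSY} this is phrased with Young diagrams. Our point $(a,b)$
stands for the diagram with two rows of lengths $a-2$ and $b-1$.

We prove Proposition~\ref{main} in Section~\ref{sec-C}. We first write
$C_3(n+1)$ as a constant term, then derive the recurrence from an
integration by parts formula, and finally estimate the constant term as
an integral. Section~\ref{sec-E} deduces Proposition~\ref{main-enh} from
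the same identities.

\section{Partitions with no $3$-crossing}\label{sec-C}

\subsection{A constant term formula}

We work in the ring $R$ of real Laurent polynomials in $x_1,x_2,x_3$,
subject to the relation $x_1x_2x_3=1$. The exponent vector of a monomial
is thus defined up to a multiple of $(1,1,1)$. For $F\in R$, let $\CT(F)$
be the coefficient of the monomial $1$, and let $\bar F$ be obtained by
replacing each $x_j$ by $1/x_j$. Clearly $\CT(\bar F)=\CT(F)$. Put
$$
s=x_1+x_2+x_3,\qquad p=3+s+\bar s,\qquad q=s-\bar s,\qquad
V=\prod_{i<j}(x_i-x_j),
$$
and define a linear form on $R$ by
$$
\av{F}=\tfrac1{12}\CT(q^2V^2F).
$$

\begin{Proposition}\label{moment}
For all $n\ge0$, we have $C_3(n+1)=\av{p^n}$.
\end{Proposition}

\begin{proof}
Call a \emph{move} a walk $\lambda\to\lambda+e\to\lambda+e-f$ with
$e,f\in S$. Since $\rho-e_1$ and $\rho-e_2$ lie outside $W$, a
vacillating walk from $\rho$ to $\rho$ begins and ends with the step $0$.
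Delete these two steps. By Theorem~\ref{chen}, $C_3(n+1)$ is the number
of ways to go from $\rho$ to $\rho$ in $n$ moves.

For $(a,b)\in\ZZ^2$, let
$$
A_{a,b}=\begin{vmatrix}
x_1^a&x_2^a&x_3^a\\ 1&1&1\\ x_1^{-b}&x_2^{-b}&x_3^{-b}
\end{vmatrix},
\qquad \Phi_{a,b}=A_{a,b}-A_{b,a}.
$$
Then $A_{a,0}=A_{0,b}=0$, $A_{1,1}=V$ and $\bar A_{a,b}=-A_{b,a}$. In
particular $\bar\Phi_{a,b}=\Phi_{a,b}$, and $\Phi_{a,b}=0$ if $b=0$ or
$a=b$. Multiplying $A_{a,b}$ by $s$ (resp.\ $\bar s$) gives the sum of
the three determinants in which the exponent of one row is raised
(resp.\ lowered) by $1$. As $x_1x_2x_3=1$, this reads
\begin{equation}\label{pieri}
\begin{aligned}
sA_{a,b}&=A_{a+1,b}+A_{a-1,b+1}+A_{a,b-1},\\
\bar sA_{a,b}&=A_{a-1,b}+A_{a+1,b-1}+A_{a,b+1}.
\end{aligned}
\end{equation}
Taking $a=b=1$ shows that $\Phi_\rho=qV$.

By~\eqref{pieri}, we have
$pA_\lambda=\sum_{e,f\in S}A_{\lambda+e-f}$. Since $S$ is invariant under
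the exchange of coordinates, also
$$
p\,\Phi_\lambda=\sum_{e\in S}\ \sum_{f\in S}\Phi_{\lambda+e-f}.
$$
Assume $\lambda\in W$. If $\lambda+e\notin W$, then $\lambda+e$ is a
diagonal point $(a,a)$, and the inner sum is
$\Phi_{a,a}+\Phi_{a-1,a}+\Phi_{a,a-1}=0$. If $\lambda+e\in W$ but
$\lambda+e-f\notin W$, then the latter point lies on one of the lines
$b=0$ and $a=b$, where $\Phi$ vanishes. Only the moves remain:
\begin{equation}\label{moves}
p\,\Phi_\lambda=\sum_{\text{moves from }\lambda}\Phi_{\text{end of the move}}.
\end{equation}
Hence $p^n\Phi_\rho=\sum_{\mu\in W}w_n(\mu)\Phi_\mu$, where $w_n(\mu)$
counts the ways to go from $\rho$ to $\mu$ in $n$ moves.

For $a,b>0$, the determinant $A_{a,b}$ is a signed sum of six distinct
monomials. Each of them determines $(a,b)$, as the gaps between its
exponents listed in decreasing order. So for $\mu\in W$, the polynomial
$\Phi_\mu$ is a signed sum of twelve distinct monomials, and different
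points of $W$ share no monomial. Since $\bar\Phi_\rho=\Phi_\rho$, we get
\begin{equation}\label{orth}
\CT(\Phi_\rho\Phi_\mu)=12\,\delta_{\rho,\mu}\qquad(\mu\in W).
\end{equation}
Therefore
$\av{p^n}=\frac1{12}\CT(\Phi_\rho\cdot p^n\Phi_\rho)=w_n(\rho)=C_3(n+1)$.
\end{proof}

\subsection{Integration by parts}

Let $D_{ij}$ be the derivation of $R$ that multiplies
$x_1^{m_1}x_2^{m_2}x_3^{m_3}$ by $m_i-m_j$. We shall use the derivation
$$
D=\sum_{i<j}(x_i-x_j)D_{ij},\qquad\text{which satisfies}\qquad
Dx_k=(3x_k-s)\,x_k.
$$

\begin{Lemma}\label{ibp}
For all $F\in R$, we have $\CT\bigl(V^2(DF+8sF)\bigr)=0$.
\end{Lemma}

\begin{proof}
The image of $D_{ij}$ has constant term $0$, and
$D_{ij}(x_i-x_j)=x_i+x_j$. Thus for all $G\in R$,
$$
0=\sum_{i<j}\CT D_{ij}\bigl((x_i-x_j)G\bigr)=\CT(DG+2sG).
$$
Moreover $D(x_i-x_j)=(3x_i+3x_j-s)(x_i-x_j)$, so that $DV=3sV$. Now take
$G=V^2F$.
\end{proof}

\subsection{The recurrence relation}

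Both recurrences are special cases of the next identity, in which $g$,
$g'$ and $g''$ are evaluated at $p$.

\begin{Proposition}\label{key}
For every polynomial $g$ in one variable,
\begin{equation}\label{eq-key}
\av{\,p(p-1)(p-9)\,g''+(14p^2-74p+36)\,g'+42(p-2)\,g\,}=0.
\end{equation}
\end{Proposition}

\begin{proof}
From $Dx_k=(3x_k-s)x_k$ and $x_1^2+x_2^2+x_3^2=s^2-2\bar s$, we find
\begin{equation}\label{Ds}
Ds=2s^2-6\bar s,\qquad D\bar s=s\bar s-9.
\end{equation}
Substitute $2s=p-3+q$ and $2\bar s=p-3-q$. The sum and the difference of
the equations~\eqref{Ds} become
$$
4Dp=3(p-1)(p-9)+q^2+4pq,\qquad 4Dq=(p-9)^2+3q^2+4pq.
$$
If $F=q^mf(p)$ for a polynomial $f$, then $4(DF+8sF)$ is therefore equal
to
$$
q^m\bigl(3(p-1)(p-9)+q^2+4pq\bigr)f'
+mq^{m-1}\bigl((p-9)^2+3q^2+4pq\bigr)f+16q^m(p-3+q)f.
$$
We insert this in Lemma~\ref{ibp}. Odd powers of $q$ contribute nothing,
because the map $G\mapsto\bar G$ preserves $\CT$, $p$ and $V^2$, and
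sends $q$ to $-q$. For $m=2$, and then for $m=3$ with $f$ renamed $h$,
the even powers give
\begin{align}
\av{q^2f'}&=-3\,\av{(p-1)(p-9)f'+8(p-2)f},\label{m2}\\
\av{q^2(4ph'+25h)}&=-3\,\av{(p-9)^2h}.\label{m3}
\end{align}
Choose $h=g'$ and $f=4pg'+21g$. Then $f'=4ph'+25h$, so the two left-hand
sides are equal. Hence
$$
\av{(p-1)(p-9)(4pg''+25g')+8(p-2)(4pg'+21g)-(p-9)^2g'}=0.
$$
The coefficient of $g'$ is $56p^2-296p+144$, and dividing by $4$
yields~\eqref{eq-key}.
\end{proof}

\begin{proof}[Proof of~\eqref{recC} and~\eqref{odeC}]
The initial values are clear. For $g=p^n$, the polynomial inside the
brackets of~\eqref{eq-key} is
$$
(n+6)(n+7)\,p^{n+1}-2(5n^2+32n+42)\,p^n+9n(n+3)\,p^{n-1},
$$
the last term being absent if $n=0$. Proposition~\ref{moment} now
gives~\eqref{recC}. In~\eqref{odeC}, the coefficient of $t^{n+2}$ is the
relation~\eqref{recC}, while those of $t^0$ and $t^1$ say that
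$C_3(0)=1$ and $C_3(1)=C_3(0)$.
\end{proof}

\subsection{Asymptotics}

On the torus $|x_j|=1$ the weight $q^2V^2$ is non-negative, so a leading
order estimate is enough. We include a parameter $c$ for use in
Section~\ref{sec-E}.

\begin{Lemma}\label{laplace}
Let $c\in\{0,1\}$ and $L=9-c$. As $n\to\infty$,
$$
\av{(p-c)^n}\sim\frac{5\sqrt3}{864\,\pi}\,\frac{L^{n+7}}{n^7}.
$$
\end{Lemma}

\begin{proof}
Set $x_j=e^{i\theta_j}$ with $\theta_3=-\theta_1-\theta_2$, and let
$r^2=\theta_1^2+\theta_2^2+\theta_3^2$. Then
$$
\av{(p-c)^n}=\frac1{48\pi^2}\int_{[-\pi,\pi]^2}(p-c)^n\,(qV)^2\,
d\theta_1\,d\theta_2 .
$$
We have $p=3+2\sum_j\cos\theta_j=|1+x_1+1/x_2|^2$. Thus $0\le p\le9$, and
$|p-c|<L$ except at the origin, where $p-c=L-r^2+O(r^4)$. By compactness,
there is $\varepsilon>0$ such that $|p-c|\le Le^{-\varepsilon r^2}$ on
the whole square. Since $\sum_j\theta_j=0$, we also have
$q=2i\sum_j\sin\theta_j=-i\,\theta_1\theta_2\theta_3+O(r^5)$. Hence
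$$
(qV)^2=Q^2+O(r^{13}),\qquad\text{where}\qquad
Q=\theta_1\theta_2\theta_3\prod_{j<k}(\theta_j-\theta_k).
$$
Replace $\theta$ by $\theta/\sqrt n$. Dominated convergence, with a
multiple of $r^{12}e^{-\varepsilon r^2}$ as majorant, gives
\begin{equation}\label{gauss}
\frac{n^7}{L^n}\av{(p-c)^n}\longrightarrow
\frac1{48\pi^2}\int_{\RR^2}Q^2e^{-r^2/L}\,d\theta_1\,d\theta_2 .
\end{equation}
Use the polar coordinates $\theta_j=\sqrt{2/3}\;r\cos(\varphi+2\pi j/3)$,
for which $d\theta_1\,d\theta_2=r\,dr\,d\varphi/\sqrt3$. The triple angle
formulas give
$$
\theta_1\theta_2\theta_3=\tfrac14(2/3)^{3/2}\,r^3\cos3\varphi,\qquad
\prod_{j<k}(\theta_j-\theta_k)=\pm\tfrac14\,2^{3/2}\,r^3\sin3\varphi,
$$
so that $Q^2=r^{12}\sin^2(6\varphi)/432$. The limit in~\eqref{gauss} is
therefore
$$
\frac1{48\pi^2}\cdot\frac{\pi}{432\sqrt3}\cdot\frac{6!\,L^7}{2}
=\frac{5\sqrt3}{864\,\pi}\,L^7. \qedhere
$$
\end{proof}

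We now take $c=0$ and recall that $C_3(n)=\av{p^{n-1}}$. Since
$9^6/864=3^9/2^5$, we obtain the estimate of Proposition~\ref{main},
whose proof is thus complete.

\section{Partitions with no enhanced $3$-crossing}\label{sec-E}

\begin{proof}[Proof of Proposition~\ref{main-enh}]
In a hesitating walk, rewrite each pair $(0,e_i)$ as $(e_i,0)$ and each
pair $(-e_j,0)$ as $(0,-e_j)$. This does not change the set of points
visited. The allowed pairs then become exactly the moves other than the
trivial one, $e=f=0$. Subtracting $\Phi_\lambda$ from both sides
of~\eqref{moves} removes the trivial move. By Theorem~\ref{chen}
and~\eqref{orth}, it follows that
$$
E_3(n)=\av{(p-1)^n}.
$$
In the variable $z=p-1$, the identity~\eqref{eq-key} reads
$$
\av{(z^3-7z^2-8z)\,g''+(14z^2-46z-24)\,g'+42(z-1)\,g}=0.
$$
For $g=z^{n+1}$, the polynomial inside the brackets is
$$
(n+7)(n+8)\,z^{n+2}-(7n^2+53n+88)\,z^{n+1}-8(n+1)(n+3)\,z^n,
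$$
which proves~\eqref{recE}. In~\eqref{odeE}, the coefficient of $t^{n+2}$
is this recurrence, and those of $t^0$ and $t^1$ express the obvious
initial values. Finally, the asymptotic estimate is the case $c=1$ of
Lemma~\ref{laplace}, because $8^7/864=2^{16}/3^3$.
\end{proof}

\section{Final comments}\label{sec-final}

We describe how the ingredients above relate to earlier work. Nothing in
this section is needed for the proofs.

\begin{enumerate}
\item The polynomials $\Phi_\lambda$ are the numerators of Weyl's
character formula for $G_2$, and $p-2$ is the character of its
$7$-dimensional representation. Thus $T(n)=\av{(p-2)^n}$, a form of the
constant term formula used in~\cite{BTWZ,Scherer}. The proof of
Proposition~\ref{moment} is an algebraic version of the reflection
principle in Weyl chambers~\cite{GZ,GM}. Expanding $p^n$ in powers of
$p-1$, and $(p-1)^n$ in powers of $p-2$, gives back the two binomial
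transforms of the introduction.

\item For polynomials in $s$ and $\bar s$, Lemma~\ref{ibp} is the Ward
identity of $SU(3)$ in~\cite[Section~4.1]{UMW}. The
expressions~\eqref{Ds} also occur in the theory of diffusions on the
deltoid~\cite{Bakry}. Proposition~\ref{key} is equivalent to the third
order differential equation for $G_2$ in~\cite[Section~4.3]{UMW}, and the
choice $g=(p-2)^{n+2}$ gives Mihailovs' recurrence. Our derivation shows
that the identity for $SU(3)$, applied to $q^2f(p)$ and $q^3h(p)$, is all
that is required.

\item Lemma~\ref{laplace} is an instance of the estimates for tensor
powers in~\cite{TZ}; the analogous statement for $T(n)$ is proved
in~\cite{Scherer}. The exponent $7$ arises because $qV$ vanishes to order
$6$ at the maximum of $p$, in an integral of dimension $2$. The
cancellation of five terms met in~\cite{BMX} is contained in this
vanishing.

\item The argument is specific to $3$-crossings. It relies on the fact
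that the six non-zero vectors $e-f$, for $e,f\in S$, are permuted by a
dihedral group of order $12$ having $W$ as a chamber. We make no claim
about the conjecture of~\cite{BMX} that the numbers of $k$-noncrossing
partitions are not P-recursive for $k\ge4$.
\end{enumerate}

\end{document}
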